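\documentclass[a4paper,12pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\id}{\operatorname{id}}

\title{A universal symplectic foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
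We ask which open symplectic manifolds are leaves of symplectic foliations on closed manifolds, when no bound is placed on the codimension.
For every $n$ we construct a single foliation which contains, among its proper leaves, a symplectomorphic copy of every $2n$-dimensional Liouville manifold, of finite or infinite type.
Up to deformation, it also contains every symplectic $2n$-manifold exhausted by compact domains with convex boundary.
We then show that codimension $4n$ suffices for any one convex manifold of finite type, and that codimension one does not.
For instance, a Liouville structure of finite type on $\R^{2n}$ with non-zero symplectic homology is never a leaf in codimension one.
\end{abstract}

\section*{Introduction}

Sondow \cite{Son75} asked which open manifolds occur as leaves of foliations\footnote{Foliations are smooth and non-singular, and ambient manifolds are closed. The codimension is arbitrary unless it is specified. A \emph{symplectic foliation} is a foliation with a leafwise symplectic form or, equivalently, a Poisson structure of constant rank. A leaf is \emph{proper} if it is an embedded submanifold.}.
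Every open surface does \cite{CanCon87}, while in higher dimensions there are manifolds which are not leaves in codimension one \cite{Ghy85,INTT85}.
If the leaf is required to carry a given geometry, obstructions can persist in all codimensions. Attie and Hurder \cite{AttHur96} found such obstructions for Riemannian manifolds of bounded geometry, although every such manifold is a leaf of a compact lamination \cite{ALBL17}.

The symplectic version of the problem was taken up by Gironella and Toussaint \cite{GT21}, following a question of Bertelson.
They observed that a symplectic leaf is strongly geometrically bounded. They also proved that a symplectic form which admits an \emph{exhaustion of contact type}, that is, an exhaustion by compact domains with convex boundary, can be deformed so as to satisfy this necessary condition.
They then used this class of manifolds as a source of \emph{non-leaves} in codimension one, the simplest being the blowup of $\R^{2n}$ at a point.

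The class in question contains all Stein, Weinstein and Liouville manifolds, so it includes most of the open manifolds studied in symplectic topology. It is therefore natural to ask:
\[
\parbox{0.9\textwidth}{\emph{Does anything, other than the codimension, prevent a convex symplectic manifold from being a leaf?}}
\]
We divide this into two questions.
\begin{enumerate}[label=Q\arabic*.]
\item Is every Liouville manifold symplectomorphic to a symplectic leaf? If so, how many foliations are needed to realize all of them?
\item Can symplectic invariants, as opposed to the topology or the periods of the form, prevent a Liouville manifold from being a leaf in codimension one?
\end{enumerate}

Our main result answers Q1: they are all leaves, and one foliation in each dimension is enough.

\begin{thm}\label{thm:universal}
For every $n\geq1$ there is a symplectic foliation with $2n$-dimensional leaves, on a closed manifold, with the following properties.
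\begin{enumerate}[label=(\roman*)]
\item Every Liouville manifold of dimension $2n$ is symplectomorphic to one of its proper leaves.
\item Let $(W^{2n},\omega)$ be a connected open symplectic manifold with an exhaustion of contact type. Then $\omega$ is homotopic, through symplectic forms for which this exhaustion is of contact type, to a form $\omega'$ such that $(W,\omega')$ is symplectomorphic to one of its proper leaves.
\end{enumerate}
\end{thm}

No finiteness assumption is made: $W$ may have infinitely generated homology and infinitely many ends.
Part (ii) replaces ``strongly geometrically bounded'' by ``a leaf'' in \cite[Theorem 1]{GT21}. In particular, the blowups which serve as non-leaves in that paper are all diffeomorphic to leaves of the foliation above.
Together with the existence theorems for Stein structures, we obtain:

\begin{cor}\label{cor:diffeo}
Let $W$ be a connected open manifold of dimension $2n\geq6$ having an exhausting Morse function with no critical points of index greater than $n$. Then $W$ is diffeomorphic to a symplectic leaf if and only if it admits an almost complex structure.
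In dimension four, one symplectic foliation has uncountably many pairwise non-diffeomorphic leaves which are homeomorphic to $\R^4$.
\end{cor}

The codimension in Theorem \ref{thm:universal} is large. For one manifold of finite type it can be taken linear in the dimension, and no deformation is needed even if the form is not exact.

\begin{thm}\label{thm:finite}
Let $(W^{2n},\omega)$ be the completion of a compact connected symplectic manifold with non-empty convex boundary. Then $(W,\omega)$ is symplectomorphic to a proper leaf of a symplectic foliation of codimension $4n$.
\end{thm}

We now turn to Q2. The answer is positive, and it shows that some extra codimension is needed in both theorems.

\begin{thm}\label{thm:codimone}
Let $(W^{2n},\omega)$, with $n\geq2$, be a leaf of a symplectic foliation of codimension one.
\begin{enumerate}[label=(\roman*)]
\item If $\omega$ is exact and $W$ has finitely many ends, then the leaf is not proper.
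\item If $W$ is a simply connected Liouville manifold of finite type, then it contains no closed exact Lagrangian submanifold. If moreover $c_1(W)=0$, its symplectic homology with $\ZZ/2$ coefficients vanishes.
\end{enumerate}
\end{thm}

Simple connectivity cannot be dropped, since $T^*\TT^n$ is a leaf of a linear foliation of $\TT^{2n+1}$.
The standard $\R^{2n}$ is a leaf of such a foliation as well. In contrast, we have:

\begin{cor}\label{cor:exotic}
The following are symplectic leaves in codimension $4n$, but not in codimension one:
\begin{enumerate}[label=(\roman*)]
\item the cotangent bundle of any closed simply connected manifold of dimension $n\geq2$;
\item infinitely many Stein structures of finite type on $\R^{2n}$, for each $n\geq4$.
\end{enumerate}
\end{cor}

We do not determine the least codimension in which these manifolds are leaves. We also do not decide which manifolds without an exhaustion of contact type are leaves.

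Our leaves are graphs of immersions $W\to\R^N$, wrapped around the second factor of $W\times\TT^N$. If the symplectic form and the immersion are dilated together, the graphs converge to linear foliations of the tori $\{w\}\times\TT^N$, and the Poisson structure keeps its rank in the limit.
This degeneration is a form of the adiabatic deformation of the tangent bundle \cite{Con94}. On a convex end it is closely related to the scattering-symplectic structures of Lanius \cite{Lan21}.
The closest earlier result that we know is due to Cavalcanti and M\u{a}rcu\c{t} \cite{CavMar}. They modify a symplectic form with contact boundary into a Poisson structure which vanishes to infinite order along the boundary, and which is therefore singular there.
The idea of dilating the successive pieces of an exhaustion by different constants is taken from \cite{GT21}.
To reach Theorem \ref{thm:universal}, we let these constants become infinite in a smooth way, and we arrange that adding a new piece to a leaf is an arbitrarily small perturbation of the ambient Poisson structure. All possible pieces can then be added by a convergent series.

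\paragraph*{Outline}
In Section \ref{sec:blocks} we show that convex symplectic manifolds are assembled from a countable set of compact blocks.
In Section \ref{sec:torus} we describe the degeneration along a torus and prove Theorem \ref{thm:finite}.
Section \ref{sec:universal} contains the proofs of Theorem \ref{thm:universal} and Corollary \ref{cor:diffeo}.
Finally, in Section \ref{sec:codimone} we prove Theorem \ref{thm:codimone} and Corollary \ref{cor:exotic}.

\section{Exhaustions of contact type and chains of blocks}\label{sec:blocks}

An \emph{exhaustion of contact type} of $(W,\omega)$ is an exhaustion by compact domains $K_j\subset\operatorname{int}K_{j+1}$ such that, near each $\partial K_j$, there is an outward pointing vector field $Z$ with $d\iota_Z\omega=\omega$.
A \emph{Liouville manifold} is a connected manifold $W$ with a $1$-form $\lambda$ satisfying three conditions: $\omega=d\lambda$ is symplectic, the vector field defined by $\iota_Z\omega=\lambda$ is complete, and $Z$ points outwards along the boundaries of some exhaustion. It is of \emph{finite type} if it is the completion of one of these domains.
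We use the following form of Moser stability.

\begin{prop}[{\cite[Proposition 11.8]{CE12}}]\label{prop:moser}
Let $\lambda_s$, $s\in[0,1]$, be a smooth family of Liouville structures on $W$, and suppose that one exhaustion serves for all $s$. Then $(W,d\lambda_0)$ and $(W,d\lambda_1)$ are symplectomorphic.
\end{prop}

Fix $n$. By Gray stability, there are only countably many closed cooriented contact manifolds of dimension $2n-1$, up to contactomorphism. We choose a contact form on each non-empty one, connected or not, and denote the resulting list by $\calY$.

\begin{definition}
A \emph{block} is a compact symplectic $2n$-manifold $(C,\omega)$ with the following data:
\begin{itemize}
\item an identification $\partial C=Y_-\sqcup Y_+$, where $(Y_\pm,\alpha_\pm)\in\calY$, except that $Y_-$ may be empty;
\item germs of collars $Y_-\times[0,\epsilon)$ and $Y_+\times(-\epsilon,0]$ on which $\omega=d(\kappa_\pm e^{2x}\alpha_\pm)$, for some constants $\kappa_\pm>0$.
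\end{itemize}
It is a \emph{Liouville block} if it comes with a primitive of $\omega$ which equals $\kappa_\pm e^{2x}\alpha_\pm$ on the collars.
A \emph{chain} is a finite or infinite sequence of blocks $(C_1,C_2,\dots)$ in which $C_1$ has empty negative boundary, and the positive boundary $Y_j$ of $C_j$ is the negative boundary of $C_{j+1}$.
\end{definition}

An infinite chain $\gamma$ determines a manifold
\[
W_\gamma=C_1\cup\big(Y_1\times[-3,4]\big)\cup C_2\cup\big(Y_2\times[-3,4]\big)\cup\cdots .
\]
We keep the form on $C_1$, and rescale the forms on the other blocks by constants, so as to obtain a symplectic form $\omega$ on $W_\gamma$ which equals $d(e^{2x}\alpha_j)$ on the $j$-th \emph{neck} $Y_j\times[-3,4]$. Here $\alpha_j$ is a constant multiple of the listed contact form.

A finite chain $v=(C_1,\dots,C_j)$ determines in the same way a compact manifold $K_v$, in which the last neck is cut off at $x=2$. We write $K_v^-$ for the result of cutting it off at $x=1$ instead.
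We write $u<v$ if $u$ is a proper initial segment of $v$. In this case $K_u\subset K_v$.

Let $S_j=Y_j\times[0,1]$ be the middle part of the $j$-th neck. Let $R_j$ be the closed region between $S_{j-1}$ and $S_j$, so that $C_j\subset R_j$. In $K_v$ there is also a last region $R_{j+1}=Y_j\times[1,2]$.

We now dilate the regions $R_j$ by different constants. Fix a non-increasing smooth function $\phi\colon[0,1]\to[0,1]$ which equals $1$ near $0$ and $0$ near $1$.
We call a sequence $y=(y_1,y_2,\dots)$ \emph{admissible} if $1\geq y_1\geq y_2\geq\dots\geq0$. For such a sequence and $x\in[0,1]$, put
\[
m_j(x)=\phi(x)\,a+(1-\phi(x))\,b,\qquad a=\frac{y_j}{1+xy_j},\quad b=\frac{y_{j+1}}{1+xy_{j+1}} .
\]
Since $a'=-a^2$, $b'=-b^2$, $a\geq b$ and $\phi'\leq0$, we have
\begin{equation}\label{eq:ode}
-m_j'\ \geq\ \phi a^2+(1-\phi)b^2\ \geq\ m_j^2 .
\end{equation}
Suppose that all the $y_j$ are positive, and let $\psi_j=1/m_j$. Then $\psi_j'\geq1$ by \eqref{eq:ode}. Moreover $\psi_j=x+1/y_j$ near $0$, and $\psi_j=x+1/y_{j+1}$ near $1$. Hence the formulas
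\begin{equation}\label{eq:omegay}
\omega_y=e^{2/y_j}\,\omega\ \text{ on }R_j,\qquad \omega_y=d(e^{2\psi_j}\alpha_j)\ \text{ on }S_j
\end{equation}
define a symplectic form.

\begin{prop}\label{prop:blocks}
There is a countable set $\calC$ of blocks with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every Liouville manifold of dimension $2n$ there is an infinite chain $\gamma$ in $\calC$ such that the manifold is symplectomorphic to $(W_\gamma,\omega_y)$, for all positive admissible $y$.
\item For every open $(W^{2n},\omega)$ with an exhaustion of contact type there are an infinite chain $\gamma$ in $\calC$ and an identification $W=W_\gamma$ with the following property. The form $\omega$ is homotopic to every $\omega_y$ with $y$ positive and admissible, through symplectic forms for which the exhaustion is of contact type.
\end{enumerate}
\end{prop}

\begin{proof}
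Up to diffeomorphisms preserving the germs of collars, there are countably many compact cobordisms between members of $\calY$. Fix one of them, and a collar width $1/k$. The Liouville block structures which have the required form on the collars of that width are an open subset of a separable Fr\'echet space, so they fall into countably many path components. The same holds for the symplectic block structures. We let $\calC$ contain one block from each component, in both cases.

(i) Let $K$ be a domain in an exhaustion of a Liouville manifold $(W,\lambda)$. As $Z$ is complete, its flow embeds the positive half of the symplectization of $\partial K$. Far enough in this half there is a neck, on which $\lambda=\kappa e^{2x}\alpha$ with $\alpha$ a listed form and $\kappa$ a constant. Repeat this with a larger domain containing the neck, and so on. This writes $W$ as the manifold of an infinite chain of Liouville blocks.

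Join each of these blocks to its representative in $\calC$ by a smooth path of Liouville blocks, and let $\gamma$ be the chain of representatives. The constants used in the gluing depend smoothly on the parameter of the paths. We therefore get a smooth family of $1$-forms on $W$, from $\lambda$ to the Liouville form of $W_\gamma$.
We continue it to a primitive of $\omega_y$ by using \eqref{eq:omegay} with $s/y_j$ in place of $1/y_j$ and $(1-s)x+s\psi_j$ in place of $\psi_j$, for $s\in[0,1]$.

Throughout this family, the Liouville vector field on every neck is a positive multiple of $\partial_x$, and it equals $\frac12\partial_x$ on $Y_j\times[-3,0]$. It thus points outwards along a fixed exhaustion. It is complete, because a trajectory spends a definite time crossing each neck. Proposition \ref{prop:moser} gives the claim.

(ii) Near $\partial K_j$ we have $\omega=d(e^{2x}\alpha')$ on a collar $\partial K_j\times(-\epsilon,\epsilon)$. Replace $e^{2x}$ by $e^{2\psi}$, where $\psi'>0$, $\psi=x$ near $-\epsilon$ and $\psi=x+c_j$ near $\epsilon$, and multiply the form by $e^{2c_j}$ beyond the collar. Do this for all $j$. Each compact set is affected by finitely many of these steps, so the result is joined to $\omega$ by a homotopy of the required kind.

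If $c_j$ is large, the collar is now a long piece of a symplectization, and so contains a neck. An isotopy along the $x$-lines, supported in the collar, takes $\partial K_j$ to the middle level $x=0$ of this neck through hypersurfaces of contact type. After pulling back the form by these isotopies, $W$ is the manifold of a chain and $\partial K_j=Y_j\times\{0\}$. The two homotopies used in (i), applied now to $2$-forms, complete the proof.
\end{proof}

\section{Degenerating a symplectic manifold along a torus}\label{sec:torus}

Let $K$ be one of the manifolds $K_v$ or $W_\gamma$, and let $\pi$ be the bivector inverse to $\omega$. Write $\TT^N=\R^N/\ZZ^N$, and let $\calP\subset\Lambda^2\R^N$ be the manifold of bivectors of rank $2n$. It is a single orbit of $GL_N(\R)$.

Any smooth map $p\colon B\to\calP$ defines a Poisson structure of rank $2n$ on $B\times\TT^N$, equal to the constant bivector $p(b)$ on the torus $\{b\}\times\TT^N$. We call it the \emph{vertical} structure of $p$, and denote it by $p$ again.

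\begin{definition}
An immersion $f\colon K\to\R^N$ is \emph{conical} if on each $Y_j\times[-1,2]$ it has the form $f=e^xg_j$, for a map $g_j\colon Y_j\to\R^N$. Its \emph{Gauss map} is $P_f=\Lambda^2(df)(\pi)\colon K\to\calP$.
\end{definition}

The Gauss map is independent of $x$ on $Y_j\times[-1,2]$, because there $\pi$ scales like $e^{-2x}$ and $df$ like $e^x$.

For a conical $f$ and a positive admissible $y$, define an immersion $f_y$ by
\[
f_y=e^{1/y_j}f\ \text{ on }R_j,\qquad f_y=e^{\psi_j}g_j\ \text{ on }S_j .
\]
The graphs $\{(w,f_y(w)+\theta):w\in K\}$, for $\theta\in\TT^N$, foliate $K\times\TT^N$. We give each of them the form $\omega_y$, and denote the resulting Poisson structure by $\Pi(f,y)$. The next lemma says that it remains regular when some of the $y_j$ become zero.

\begin{lemma}\label{lem:family}
The definition of $\Pi(f,y)$ extends to all admissible $y$, in such a way that:
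\begin{enumerate}[label=(\roman*)]
\item if $f$ and $y$ depend smoothly on a parameter, ranging over a manifold with or without boundary, then so does $\Pi(f,y)$;
\item $\Pi(f,y)$ is a Poisson structure of constant rank $2n$, whose projection to $\Lambda^2\R^N$ is $P_f$;
\item over $R_j$ it depends only on $f$ and $y_j$, and over $S_j$ only on $f$, $y_j$ and $y_{j+1}$; if $y_j=0$, it is the vertical structure $P_f$ over both $R_j$ and $S_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $y$ is positive. Then $\Pi(f,y)=\Lambda^2(\id,df_y)(\omega_y^{-1})$, where $(\id,df_y)$ maps $TK$ to $TK\oplus\R^N$. Over $R_j$ this reads
\begin{equation}\label{eq:region}
\Pi(f,y)=\Lambda^2\big(e^{-1/y_j}\id,\ df\big)(\pi).
\end{equation}
Over $S_j$, the bivector $\pi^0=e^{2x}\pi$ and the bundle map $F=e^{-x}df$ are invariant under translation in $x$. The pair $(\omega_y,f_y)$ is the pullback of $(d(e^{2x}\alpha_j),e^xg_j)$ by the map $x\mapsto\psi_j(x)$. Therefore
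\begin{equation}\label{eq:neck}
\Pi(f,y)=\Lambda^2(D,F)(\pi^0),
\end{equation}
where $D$ multiplies $TY_j$ by $t$ and $\partial_x$ by $\tau$, with
\[
t=e^{-\psi_j}=e^{-1/m_j},\qquad \tau=\frac{t}{\psi_j'}=e^{-1/m_j}\,\frac{m_j^2}{-m_j'} .
\]
For a general admissible $y$ we define $\Pi(f,y)$ by \eqref{eq:region} and \eqref{eq:neck}, setting $e^{-1/0}=0$, and $t=\tau=0$ where $m_j=0$. The two formulas agree near the ends of $S_j$. Property (iii) and the assertion about the projection are now clear.

For (i), view $m=m_j$ as a non-negative smooth function of $x$ and of the parameter. By \eqref{eq:ode}, we have $0<1/(-m')\leq m^{-2}$ on the set $\{m>0\}$. On this set, every partial derivative of $t$ or $\tau$ is therefore locally bounded by $Ce^{-1/m}m^{-k}$, for suitable $C$ and $k$. Near a zero of $m$, the function $m$ is at most a constant times the distance to that zero. So all these derivatives vanish there to infinite order, and the extensions of $t$ and $\tau$ by zero are smooth. The same argument applies to $e^{-1/y_j}$.

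Finally, every admissible $y$ is the endpoint of a segment of positive admissible sequences. By (i), $\Pi(f,y)$ is a $C^\infty$-limit of Poisson structures of rank $2n$, so it is Poisson and has rank at most $2n$. Its rank is at least $2n$, since it projects to $P_f$.
\end{proof}

To recognize leaves we use the following elementary fact. A connected integral manifold of a foliation, of the same dimension as the leaves, is an entire leaf if it is complete for the metric induced by an ambient Riemannian metric. For a graph of $f_y$ this holds as soon as $|f_y|$ is unbounded along every path leaving all compact sets.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The manifold $W$ is the completion of $K_v$, for a chain $v$ consisting of one block. Let $N=4n$. By Whitney's theorem there is an immersion $g_1$ of $Y_1$ into the unit sphere of $\R^N$, and $e^xg_1$ extends to a conical immersion $f\colon K_v\to\R^N$.

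Take $y=(1,0)$. Near $\partial K_v$, the structure $\Pi(f,y)$ is the vertical structure $P_f$, which is independent of $x$. Let $B$ be the double of $K_v$. We obtain a Poisson structure of rank $2n$ on $B\times\TT^{4n}$ by using $\Pi(f,y)$ over one half and the vertical structure $P_f$ over the other.

The function $m_1$ is positive exactly on an interval $[0,x_0)$, which $\psi_1=1/m_1$ maps diffeomorphically onto $[1,\infty)$. Over $U=R_1\cup(Y_1\times[0,x_0))$, the form $\omega_y$ and the immersion $f_y$ are still defined, and the graph of $f_y$ is an integral manifold with symplectic form $\omega_y$. Since $|f_y|=e^{\psi_1}$ tends to infinity as $x\to x_0$, this graph is a leaf. It is embedded, and $(U,\omega_y)$ is symplectomorphic to $(W,e^2\omega)$. It remains to multiply the Poisson structure by $e^2$.
\end{proof}

For infinitely many blocks we need immersions whose Gauss maps do not escape to infinity in $\calP$. From now on, chains are formed from the countable set $\calC$ of Proposition \ref{prop:blocks}.

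\begin{lemma}\label{lem:immersions}
There are an integer $N$, a compact set $\calQ\subset\calP$, and conical immersions $f_v\colon K_v\to\R^N$, one for each finite chain $v$, such that:
\begin{enumerate}[label=(\roman*)]
\item $f_v$ restricts to $f_u$ whenever $u<v$;
\item $|g_j|=1$ for all $j$, and the Gauss map of $f_v$ takes values in $\calQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Nash's theorem \cite{Nas56}, there is a $k$ such that every compact Riemannian manifold of dimension at most $2n$ immerses isometrically in $\R^k$. In turn, $\R^k$ immerses isometrically in a sphere of any given radius in $\R^{2k}$, by covering a product of $k$ circles. We take $N=4k$.

All choices below are made one block at a time, by induction on the length of $v$, which ensures (i).
Choose an almost complex structure compatible with $\omega$ such that, on each neck, it is invariant under translation in $x$, preserves $\ker\alpha_j\subset TY_j$, and sends $\partial_x$ to half the Reeb field. The associated metric has the form $e^{2x}(dx^2+\mu_j)$ on the $j$-th neck, for a metric $\mu_j$ on $Y_j$.

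Let $g_j$ be an isometric immersion of $(Y_j,\mu_j)$ into the unit sphere of $\R^{2k}$. Then $e^xg_j$ is isometric on the neck. Fix once and for all a function $\chi\colon(-3,4)\to[0,1]$ with compact support which equals $1$ on $[-2,3]$. Put $f^{(1)}=\chi(x)e^xg_j$ on the necks, and $f^{(1)}=0$ elsewhere. Since $|e^xg_j|\,|dx|=1$, we have $|df^{(1)}|\leq1+\max|\chi'|$.

Next consider the compact region between $Y_{j-1}\times\{2\}$ and $Y_j\times\{-1\}$. Choose on it a cutoff function which vanishes near the boundary, and equals $1$ outside $Y_{j-1}\times[2,3)$ and $Y_j\times(-2,-1]$. Let $f^{(2)}$ be the product of this function with an isometric immersion into a sphere in $\R^{2k}$, of radius so small that $|df^{(2)}|\leq2$. Put $f^{(2)}=0$ on the sets $Y_j\times[-1,2]$.

At every point, one of $f^{(1)}$ and $f^{(2)}$ is an isometric immersion. So $f=(f^{(1)},f^{(2)})$ is a conical immersion with $|\eta|\leq|df(\eta)|\leq c|\eta|$ for all tangent vectors $\eta$, where $c=3+\max|\chi'|$. The linear maps $\R^{2n}\to\R^N$ satisfying these inequalities form a compact set of injections. We let $\calQ$ be the set of images of the standard bivector under these maps.
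\end{proof}

\section{Construction of the universal foliation}\label{sec:universal}

The foliation will be a perturbation of a vertical structure on $B\times\TT^N$. We first describe the manifold $B$. It has to contain a thickening of each $K_v$, on which one fixed map to $\calP$ restricts to a family of Gauss maps.

For $P\in\calP$, let $\xi_P\subset\R^N$ be the $2n$-plane spanned by $P$, and let $\hh_P\subset\gl_N$ be the Lie algebra of its stabilizer. Put $d=4n+2$, and consider the vector bundle
\[
p\colon E\to\calP,\qquad E_P=\hh_P\oplus\xi_P\oplus\R^d .
\]
Its total space has dimension $N^2+2n+d$. We call the first coordinate of $\R^d$ the \emph{height}.

By induction on the length $j$ of $v$, choose embeddings $i_v=(h_v,i_v')\colon K_v\to\R\times\R^{4n+1}$, compatible with the inclusions $K_u\subset K_v$, as follows.
The map $i'_v$ is an embedding into the open unit ball, given by the relative version of Whitney's theorem.
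The function $h_v$ takes values in $[0,1-2^{-j}]$, and $\partial K_v$ is its regular level set at $1-2^{-j}$. Moreover, $h_v>1-2^{-l}$ outside $K_u$ whenever $u<v$ has length $l$.

At a point $w\in K_v$, decompose $z\in\R^d$ orthogonally as $z=di_v(z^\top)+z^\perp$, with $z^\top\in T_wK_v$. Write $\zeta=(X,z)\in\gl_N\times\R^d$, and let $B(\rho)$ be the closed ball of radius $\rho$ in this space. We define $\iota_v\colon K_v\times\gl_N\times\R^d\to E$ by
\[
\iota_v(w,\zeta)=\Big(P;\ \operatorname{pr}_{\hh_P}X,\ \ e^X df_v(z^\top),\ \ i_v(w)+z^\perp\Big),\qquad P=P_{e^Xf_v}(w)=e^X\cdot P_{f_v}(w),
\]
where $\operatorname{pr}$ denotes orthogonal projection. These maps are compatible with the inclusions $K_u\subset K_v$, and by construction
\begin{equation}\label{eq:gauss}
p\circ\iota_v(\,\cdot\,,\zeta)=P_{e^Xf_v}.
\end{equation}

\begin{lemma}\label{lem:chart}
If $\rho$ is small enough, $\iota_v$ restricts to a codimension zero embedding of $K_v\times B(\rho)$.
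\end{lemma}

\begin{proof}
The source and the target have the same dimension, and $\iota_v$ is injective on the compact set $K_v\times\{0\}$. It is thus enough to check that the differential is injective along this set. Let $(\dot w,\dot X,\dot z)$ be in its kernel. The last component gives $di_v(\dot w)+\dot z^\perp=0$, so $\dot w=0$ and $\dot z^\perp=0$. The component in $\xi_P$ gives $df_v(\dot z^\top)=0$, so $\dot z=0$. The component in $\calP$ now gives $\dot X\in\hh_P$, and the component in $\hh_P$ gives $\dot X=0$.
\end{proof}

By Lemma \ref{lem:immersions}, all the sets $\iota_v(K_v\times\{0\})$ lie in the interior of one compact set $A\subset E$.
Choose a compact connected domain with smooth boundary in $E\times\R$ which contains $A\times[0,1]$ in its interior, and let $B$ be its double. We regard a neighborhood of $A\times[0,1]$ as a subset of one half of $B$. The map $p$ extends from this neighborhood to a smooth map $p\colon B\to\calP$: make it constant along the lines of a collar of the boundary, and use it on both halves.
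Our ambient manifold is
\[
M=B\times\TT^N .
\]

\begin{proof}[Proof of Theorem \ref{thm:universal}]
The finite chains form a countable set. Enumerate them in such a way that $u$ precedes $v$ whenever $u<v$. We call $v$ a \emph{child} of $u$ if it is obtained from $u$ by adding one block.

\medskip\noindent\emph{Step 1: choice of the supports.}
Choose compact intervals $I'_v\subset\operatorname{int}I_v\subset[0,1]$, with non-empty interiors, such that the intervals $I_v$ of the children of $u$ are pairwise disjoint and contained in $I'_u$. We also take the intervals of the chains of length one to be pairwise disjoint. Thus $I_u\cap I_v=\emptyset$ unless one of the two chains is an initial segment of the other.

If $v$ has length $j$, define $\epsilon_v>0$ by $\max_{K_v^-}h_v=1-2^{-j}-2\epsilon_v$. Choose radii $\rho_v<\epsilon_v$ such that $\iota_v$ embeds $K_v\times B(\rho_v)$ into $A$, and such that $\rho_v\leq\rho_u/2$ if $v$ is a child of $u$. The map $\iota_v$ then identifies
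\[
U_v=K_v\times B(\rho_v)\times I_v\times\TT^N
\]
with a subset of $M$.

The height of $\iota_v(w,\zeta)$ differs from $h_v(w)$ by at most $|\zeta|$. If $u<v$ has length $l$, the heights on $\iota_u(K_u^-\times B(\rho_u))$ are therefore less than $1-2^{-l}-\epsilon_u$, while those on $\iota_v((K_v\setminus K_u)\times B(\rho_v))$ are greater than this number. Hence
\begin{equation}\label{eq:disjoint}
\iota_u\big(K_u^-\times B(\rho_u)\big)\cap\iota_v\big((K_v\setminus K_u)\times B(\rho_v)\big)=\emptyset .
\end{equation}

Finally, choose smooth functions $\beta_v(\zeta,s)$ with values in $[0,1]$, supported in the interior of $B(\rho_v)\times I_v$, and equal to $1$ on $B(\rho_v/2)\times I'_v$.

\medskip\noindent\emph{Step 2: the perturbations.}
We choose constants $\delta_v\in(0,1]$ inductively. Let $v$ have length $j$, and let $\delta_1,\dots,\delta_{j-1}$ be the constants of its proper initial segments. We require $\delta_v\leq\delta_{j-1}/2$ if $j>1$. On $U_v$, consider the bivector
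\[
\Delta_v=\Pi\big(e^Xf_v,\,(\delta_1,\dots,\delta_{j-1},\delta_v\beta_v,0)\big)-\Pi\big(e^Xf_v,\,(\delta_1,\dots,\delta_{j-1},0,0)\big).
\]
Here $\zeta=(X,z)$ and $s\in I_v$ are parameters, so both terms are tangent to the slices $K_v\times\TT^N$. By Lemma \ref{lem:family}, both terms are smooth Poisson structures of rank $2n$ on $U_v$.

By Lemma \ref{lem:family}(iii), $\Delta_v$ is supported in $K_v^-\times\operatorname{supp}\beta_v\times\TT^N$, which is a compact subset of the interior of $U_v$. We extend it by zero to $M$.
By Lemma \ref{lem:family}(i), $\Delta_v$ depends smoothly on $\delta_v$ up to and including $\delta_v=0$, where it vanishes. If $v$ is the $k$-th chain in our enumeration, we can therefore choose $\delta_v>0$ so that $\|\Delta_v\|_{C^k(M)}\leq2^{-k}$. The series
\[
\Pi=p+\sum_v\Delta_v
\]
then converges to a smooth bivector on $M$.

\medskip\noindent\emph{Step 3: $\Pi$ is a Poisson structure of constant rank.}
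We show by induction that every partial sum is Poisson of rank $2n$. This is true for the vertical structure $p$. Let us compute, on $U_v$, the partial sum which precedes the term $\Delta_v$.

By \eqref{eq:gauss}, the first term $p$ equals $\Pi(e^Xf_v,0)$. An earlier chain $u$ which is not an initial segment of $v$ contributes nothing, because $I_u\cap I_v=\emptyset$. If $u<v$ has length $l$, we claim that on $U_v$
\begin{equation}\label{eq:telescope}
\Delta_u=\Pi\big(e^Xf_v,(\delta_1,\dots,\delta_l,0,\dots,0)\big)-\Pi\big(e^Xf_v,(\delta_1,\dots,\delta_{l-1},0,\dots,0)\big).
\end{equation}
Over $K_u$ this holds because $\iota_v=\iota_u$ there, and $\beta_u=1$ on $B(\rho_v)\times I_v$. Over $K_v\setminus K_u$, the left-hand side vanishes by \eqref{eq:disjoint}, and the right-hand side vanishes by Lemma \ref{lem:family}(iii). This proves the claim.

The sum telescopes to $\Pi(e^Xf_v,(\delta_1,\dots,\delta_{j-1},0,0))$. Adding $\Delta_v$ turns it into the Poisson structure $\Pi(e^Xf_v,(\delta_1,\dots,\delta_{j-1},\delta_v\beta_v,0))$ on $U_v$, and changes nothing outside a compact subset of the interior of $U_v$. This completes the induction.

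It follows that the limit $\Pi$ is Poisson and has rank at most $2n$. By Lemma \ref{lem:family}(ii), each $\Delta_v$ projects to zero in $\Lambda^2\R^N$. So $\Pi$ projects to $p$, and its rank is exactly $2n$ everywhere.

\medskip\noindent\emph{Step 4: the leaves.}
Let $\gamma$ be an infinite chain for which $W_\gamma$ is connected, and let $v_1<v_2<\cdots$ be its initial segments. The maps $f_{v_j}$, $h_{v_j}$ and $\iota_{v_j}(\,\cdot\,,0)$ fit together into maps $f$, $h$ and $\iota$ defined on $W_\gamma$. Put $y=(\delta_{v_1},\delta_{v_2},\dots)$, a positive admissible sequence tending to zero, and pick $s\in\bigcap_jI_{v_j}$.

Along $\iota(W_\gamma)\times\{s\}\times\TT^N$, only the terms $\Delta_{v_j}$ can be non-zero. They are given by \eqref{eq:telescope} with $X=0$, and only finitely many of them are non-zero over any compact subset of $W_\gamma$. Hence $\Pi=\Pi(f,y)$ along this set, and
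\[
L=\big\{(\iota(w),s,f_y(w)):w\in W_\gamma\big\}\subset M
\]
is an integral manifold of $\Pi$, with symplectic form $\omega_y$.

A path leaving every compact subset of $W_\gamma$ crosses $Y_j\times\{0\}$ for all large $j$, and there $|f_y|=e^{1/y_j}$ tends to infinity. Thus $L$ is complete, and is an entire leaf. It is embedded, because the height restricts to the proper function $h\colon W_\gamma\to[0,1)$.

We have shown that $(W_\gamma,\omega_y)$ is symplectomorphic to a proper leaf. Both parts of the theorem now follow from Proposition \ref{prop:blocks}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diffeo}]
A symplectic leaf is almost complex. Conversely, an almost complex manifold as in the statement admits a Stein structure, by Eliashberg's theorem \cite{Eli90}. Gompf \cite{Gom98} proved that uncountably many pairwise non-diffeomorphic smoothings of $\R^4$ admit Stein structures. Every Stein manifold carries a Liouville structure \cite{CE12}, so Theorem \ref{thm:universal} applies in both cases.
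\end{proof}

\section{Liouville manifolds which are not leaves in codimension one}\label{sec:codimone}

We use the following description of proper leaves. It combines \cite[Theorem 8.4.6]{CanCon00} with Duminy's theorem; a proof is given in \cite[Section 1]{GT21}.

\begin{thm}\label{thm:spiral}
Let $L$ be a non-compact proper leaf with finitely many ends, in a cooriented codimension-one foliation of a closed oriented manifold. Then each end of $L$ spirals onto a compact leaf $L_\infty$. In particular, there are a closed cooriented hypersurface $\Sigma\subset L_\infty$ and maps $e_j\colon L_\infty\setminus\Sigma\to L$, obtained by lifting along a transverse flow, which converge to the inclusion of $L_\infty\setminus\Sigma$ smoothly on compact sets.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:codimone}(i)]
Suppose that $W$ is proper. Passing to a double cover of the ambient manifold preserves all the hypotheses, so we may assume that the foliation is cooriented. The ambient manifold is then oriented, and Theorem \ref{thm:spiral} applies. Let $\omega_\infty$ be the symplectic form of $L_\infty$.

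The forms $e_j^*\omega$ are exact and converge to $\omega_\infty$. Hence $\omega_\infty$ integrates to zero on every cycle in $L_\infty\setminus\Sigma$, and its cohomology class vanishes on this open set. By isotopy, the class also vanishes on the complement of a parallel copy of $\Sigma$. These two open sets cover $L_\infty$, so $[\omega_\infty]^2=0$. This is impossible on a closed symplectic manifold of dimension at least four.
\end{proof}

The second part of the theorem rests on the following statement.

\begin{prop}\label{prop:displace}
Let $W^{2n}$, with $n\geq2$, be a simply connected Liouville manifold of finite type which is a leaf of a symplectic foliation of codimension one. Let $K\subset W$ be a Liouville domain with completion $W$. Then there is an exact symplectic embedding $e\colon K\to W$ whose image is displaceable by a compactly supported Hamiltonian isotopy.
\end{prop}

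\begin{proof}
Let $\varphi^t$ be the Liouville flow, and put $K^+=\varphi^1(K)$. This domain is compact and simply connected. By Reeb stability, it has a neighborhood $K^+\times(-1,1)$ in the ambient manifold in which each slice $K^+\times\{s\}$ lies in a leaf.

By part (i) of the theorem, $W$ is not proper. So there are non-zero numbers $s_j\to0$ with $K^+\times\{s_j\}\subset W$. These slices are disjoint from $K^+=K^+\times\{0\}$. Their symplectic forms $\omega_j$ are exact, since the slices lie in $W$, and they converge smoothly to $\omega$ on $K^+$.

As $K^+$ is compact, we can write $\omega_j-\omega=d\sigma_j$ with $\sigma_j\to0$ smoothly. For large $j$, Moser's argument then gives a symplectic embedding $(K,\omega)\to(K^+,\omega_j)$. In other words, we have a symplectic embedding $e\colon K\to W\setminus K^+$. It is exact because $K$ is simply connected.

For $t\geq0$, the maps $e_t=\varphi^t\circ e\circ\varphi^{-t}$ are symplectic embeddings of $K$, and $e_t(K)\subset\varphi^t(e(K))$. The compact set $e(K)$ lies in the cylindrical end of $W$, so $e_t(K)$ is disjoint from $e(K)$ for large $t$. Since $H^1(K;\R)=0$, the isotopy $e_t$ is induced by a compactly supported Hamiltonian isotopy of $W$.
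\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codimone}(ii)]
A closed exact Lagrangian $\Lambda\subset W$ would lie in some $K$ as in Proposition \ref{prop:displace}. Then $e(\Lambda)$ would be a displaceable closed exact Lagrangian in a Liouville manifold, which is excluded by Gromov's theorem \cite{Gro85}.

For the last assertion we use the following result. If a Liouville domain embeds exactly, with displaceable image, in a Liouville manifold with $c_1=0$, then its symplectic homology vanishes. Indeed, its Rabinowitz Floer homology vanishes by \cite{CF09,CFO10}, and this is equivalent to the vanishing of symplectic homology by \cite[Section 13]{Rit13}. We apply this to $e\colon K\to W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exotic}]
All these manifolds are leaves in codimension $4n$, by Theorem \ref{thm:finite}. The zero section of a cotangent bundle is a closed exact Lagrangian. For $n\geq4$, McLean \cite{McL09} constructed infinitely many pairwise non-symplectomorphic Stein structures of finite type on $\R^{2n}$ whose symplectic homology with $\ZZ/2$ coefficients is non-zero. In both cases, Theorem \ref{thm:codimone}(ii) shows that the manifold is not a leaf in codimension one.
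\end{proof}

\end{document}
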